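# Tensor ideals of Soergel categories and the kernel of the sl(N) foam functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mackaay and Vaz constructed functors $F_N$ from the type A Soergel category to $sl(N)$ foams and showed that their kernels have zero intersection. We determine each kernel: it is generated by one relation, the $(2N-1)$-st power of a barbell. We also determine the cokernel, the graded dimension of the image, and the sharp range of injectivity. These results follow from a classification valid for every finite Coxeter group $W$: tensor ideals of the Soergel category correspond bijectively to $W$-stable ideals of the polynomial ring.

## 1. Introduction

Let $(W,S)$ be a finite Coxeter system and $k$ a field extension of $\mathbb Q(\cos(\pi/m_{st}) : s,t\in S)$. Let $\mathfrak h^*$ be the direct sum of the geometric representation over $k$, with simple roots $\alpha_s$, and a possibly zero trivial representation. Put $R=\operatorname{Sym}\mathfrak h^*$, with $\mathfrak h^*$ in degree 2.

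Let $\mathcal H$ be the monoidal category of Bott–Samelson bimodules. Its objects are the tensor products $B_{s_1}\cdots B_{s_m}$, where $B_s=R\otimes_{R^s}R$ and $\deg(1\otimes1)=-1$. We call $m$ the *length*. Morphisms are bimodule maps of all degrees, so $\operatorname{End}(\mathbb 1)=R$.

A *tensor ideal* $J$ is a family of subspaces $J(X,Y)\subset\operatorname{Hom}(X,Y)$ closed under composing and tensoring with arbitrary morphisms on either side. We write $\langle\Sigma\rangle$ for the tensor ideal generated by $\Sigma$.

For $W=S_n$, $n\ge 2$, we use two versions:

- $\mathcal H_n$ has polynomial ring $k[\alpha_1,\dots,\alpha_{n-1}]$, where $\alpha_i=x_i-x_{i+1}$.
- $\widehat{\mathcal H}_n$ has polynomial ring $k[x_1,\dots,x_n]$.

By [EK], $\mathcal H_n$ is the diagrammatic category used in [MV], with $n-1$ colours. The root $\alpha_i$ is the barbell (StartDot followed by EndDot) of colour $i$. Let $\mathbf{Foam}_N$ be the category of $sl(N)$ foams of [MSV, MV] between webs with $n$ inputs and $n$ outputs, with scalars extended to $k$.

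### Previous results

Mackaay and Vaz [MV, Propositions 4.1 and 4.2] construct monoidal functors $F_N:\mathcal H_n\to\mathbf{Foam}_N$ for $N\ge4$. Their main result is that $\bigcap_N\ker F_N=0$.

This has since been strengthened to an equivalence between singular Bott–Samelson bimodules and foams in the limit $N\to\infty$. One version follows from work of Queffelec–Rose [QR1] and Webster; see [HRW, Appendix A]. Another, using Robert–Wagner evaluation for all $N$ at once, is due to Khovanov–Robert–Wagner [KRW]. For fixed $N$, [QR1] describes foams through categorified quantum groups.

Elias computed particular quotients of $\mathcal H$, namely the Temperley–Lieb quotients in type A [E1] and in dihedral type [E2].

### New results

**Theorem A.** Let $W$ be any finite Coxeter group.

1. The map $J\mapsto J(\mathbb 1,\mathbb 1)$ is an isomorphism from the lattice of tensor ideals of $\mathcal H$ onto the lattice of $W$-stable ideals of $R$. Its inverse is $\mathfrak a\mapsto\langle\mathfrak a\rangle$.
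2. Let $X,Y$ have total length $m$. There are a finite-dimensional graded $W$-module $P$, concentrated in degrees $[-m,m]$, and a graded isomorphism
$$\operatorname{Hom}(X,Y)\cong(P\otimes R)^W$$
carrying $\langle\mathfrak a\rangle(X,Y)$ onto $(P\otimes\mathfrak a)^W$ for every $W$-stable ideal $\mathfrak a$.

Thus the kernel of *every* linear monoidal functor out of $\mathcal H$ is generated by the polynomials that it kills.

Put $\mathcal C_N=\widehat{\mathcal H}_n/\langle x_1^N\rangle$. For an object $X$, let $X^*$ be the reversed product. Let $\mathrm{MOY}_N(X)$ be the $sl(N)$ polynomial [MOY] of the closure of the web associated with $X$.

**Theorem B.** Let $n\ge2$ and $N\ge4$.

1. $\ker F_N=\langle\alpha_1^{2N-1}\rangle$.
2. If $X,Y$ have total length $m$, then $F_N$ is injective on $\operatorname{Hom}(X,Y)$ in degrees less than $4N-2-m$. This bound is sharp for all $n,N,m$.
3. $F_N$ extends to $\widehat{\mathcal H}_n$ and induces a fully faithful monoidal functor $\mathcal C_N\to\mathbf{Foam}_N$.
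4. There is an exact sequence
$$\operatorname{Hom}_{\mathcal H_n}(X,Y)\xrightarrow{F_N}\operatorname{Hom}_{\mathbf{Foam}_N}(F_NX,F_NY)\xrightarrow{D}\operatorname{Hom}_{\mathcal C_{N-1}}(X,Y)\to0$$
with $\deg D=-2$. The image of $F_N$ has graded dimension
$$q^{n(N-1)}\,\mathrm{MOY}_N(YX^*)-q^{n(N-2)+2}\,\mathrm{MOY}_{N-1}(YX^*).$$

For $N\ge5$, parts 3 and 4 say that the cokernel of the $sl(N)$ foam functor is the corresponding space of $sl(N-1)$ foams. Part 2 implies the main result of [MV], which we do not use. Section 6 gives further quotients.

To my knowledge, Theorem A and parts 1, 2 and 4 of Theorem B are new. Part 3 is close in spirit to [QR1], and is needed for part 4.

### Method and credit

We recover any morphism $\mathbb 1\to B$ from finitely many of its closures, by a formula resembling neck cutting. The proof uses Libedinsky's light leaves [Li], their triangularity as in [EW], and a trace argument of Elias–Lauda [EL]. The reduction of tensor ideals to morphisms out of $\mathbb 1$ is standard; see [C]. The commutative algebra in Lemma 5 is due to Nagpal–Snowden [NS].

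In type A, the horizontal trace of $\mathcal H$ is generated by summands of the unit [QR2, GW]. This would give another route to Theorem A for $S_n$. The corresponding generation statement for character sheaves fails in other types [GHW, §1.4], and our proof does not use it.

## 2. Preliminaries

### Soergel calculus

Let $\partial_s g=(g-sg)/\alpha_s$. In $B_s$ put
$$c_0=\tfrac12(\alpha_s\otimes1+1\otimes\alpha_s),\qquad c_1=\tfrac12(\alpha_s\otimes1-1\otimes\alpha_s).$$
The dots $\varepsilon,\eta$ have degree $1$, and the trivalent vertices $\mu,\delta$ have degree $-1$:
$$\varepsilon(f\otimes g)=fg,\quad \eta(1)=c_0,\quad \mu(f\otimes g\otimes h)=f\partial_s(g)\otimes h,\quad \delta(f\otimes g)=f\otimes1\otimes g.$$
Put $\mathrm{cap}=\varepsilon\mu$ and $\mathrm{cup}=\delta\eta$. Nesting them gives degree zero maps $\mathrm{cap}_X:XX^*\to\mathbb 1$ and $\mathrm{cup}_X:\mathbb 1\to XX^*$.

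Fix a reduced word for each $x\in W$, and let $C_x$ be its Bott–Samelson bimodule. We use three standard facts from [EW]; see [EL, §2.2] for this form of the third.

- **(S1)** Cups and caps make $\mathcal H$ pivotal. That is, diagrams are invariant under planar isotopy.
- **(S2)** Between the bimodules of two reduced words for the same element there is a degree zero morphism preserving $1\otimes\cdots\otimes1$. We call it a *braid map*.
- **(S3)** Every morphism is a sum of morphisms factoring through objects $C_x$. Every endomorphism of $C_x$ is $1_{C_x}\otimes h$, for some $h\in R$, plus a sum of morphisms factoring through objects $C_y$ with $y<x$ in the Bruhat order.

By (S1), bending gives a graded isomorphism
$$\operatorname{Hom}(X,Y)\cong\operatorname{Hom}(\mathbb 1,YX^*).\tag{1}$$
It identifies $J(X,Y)$ with $J(\mathbb 1,YX^*)$ for every tensor ideal $J$.

### Localization

Let $Q=\operatorname{Frac}R$ and $K=Q^W$. By Galois theory, each element of $\operatorname{End}_K(Q)$ is uniquely of the form $T=\sum_w h_w w$ with $h_w\in Q$. Let $R\rtimes W$ be the subring where all $h_w\in R$. Put $\tau(T)=h_1$. Then
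$$\tau(gTh)=g\,\tau(T)\,h\quad(g,h\in Q),\qquad T=\sum_{w\in W}\tau(Tw^{-1})\,w.\tag{2}$$

The functor $X\mapsto X_Q=K\otimes_{R^W}X$ is a faithful monoidal functor to $Q$-bimodules. We have
$$X_Q=\bigoplus_{y\in W}X^y,\qquad X^y=\{c : cg=y(g)c\text{ for all }g\in Q\}.$$
Morphisms preserve this decomposition. Write $\pi_y$ for the projection onto $X^y$.

For $X=B_{s_1}\cdots B_{s_m}$, the lines
$$L_e=Q\cdot c_{e_1}\otimes\cdots\otimes c_{e_m},\qquad e\in\{0,1\}^m,$$
form a direct sum decomposition of $X_Q$. The line $L_e$ lies in $X^y$ for $y=s_1^{e_1}\cdots s_m^{e_m}$.

In particular $C_x^y=0$ unless $y\le x$, and $T_x:=C_x^x$ is a line, the *top line*. Since $1\otimes1=\alpha_s^{-1}(c_0+c_1)$, the element $1\otimes\cdots\otimes1$ has nonzero top component. So braid maps are isomorphisms on top lines.

Direct calculation gives
$$\begin{gathered}\varepsilon(c_0)=\alpha_s,\qquad \mu(c_1\otimes c_0)=c_1,\qquad \mathrm{cap}(c_1\otimes c_1)=\alpha_s,\\ \delta(c_1)=\alpha_s^{-1}(c_0\otimes c_1-c_1\otimes c_0),\qquad \mathrm{cup}(1)=\alpha_s^{-1}(c_0\otimes c_0-c_1\otimes c_1).\end{gathered}\tag{3}$$

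### Traces

For $\theta:C\to YC$ define
$$\operatorname{tr}_C(\theta)=(1_Y\otimes\mathrm{cap}_C)\circ(\theta\otimes1_{C^*})\circ\mathrm{cup}_C\in\operatorname{Hom}(\mathbb 1,Y).$$
The same formula makes sense after localization, where it is linear for the left action of $Q$.

For $g\in R$ we have $\operatorname{tr}_{B_s}(1\otimes g)=\alpha_s\partial_sg=(1-s)g$. Hence
$$\operatorname{tr}_{B_{s_1}\cdots B_{s_m}}(1\otimes g)=(1-s_1)\cdots(1-s_m)\,g.\tag{4}$$
We also have $1_C\otimes g=\sum_y y(g)\pi_y$. Comparing coefficients of $x$ in (4) therefore gives
$$\operatorname{tr}_{C_x}(\pi_x)=(-1)^{\ell(x)}.\tag{5}$$

**Lemma 1** (cf. [EL]). For any object $C$ and any $\theta\in\operatorname{End}(C)$, the operator $g\mapsto\operatorname{tr}_C(\theta\otimes g)$ belongs to $R\rtimes W$.

*Proof.* For $a:C\to C'$ and $b:C'\to C$, (S1) gives $\operatorname{tr}_C(ba\otimes g)=\operatorname{tr}_{C'}(ab\otimes g)$. By (S3) and induction on the Bruhat order, it suffices to treat $C=C_x$ and $\theta=1\otimes h$. This case follows from (4). ∎

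**Lemma 2.** For every tensor ideal $J$, the ideal $J(\mathbb 1,\mathbb 1)$ is $W$-stable. For every $W$-stable ideal $\mathfrak a$, we have $\langle\mathfrak a\rangle(\mathbb 1,\mathbb 1)=\mathfrak a$.

*Proof.* The first claim follows from $sg=g-\operatorname{tr}_{B_s}(1\otimes g)$.

The space $\langle\mathfrak a\rangle(\mathbb 1,\mathbb 1)$ is spanned by composites $a\circ(1_C\otimes g\otimes1_{C'})\circ b$, where $g\in\mathfrak a$, $b:\mathbb 1\to CC'$ and $a:CC'\to\mathbb 1$. By duality, write $b=(1_C\otimes b')\circ\mathrm{cup}_C$, and then $a\circ(1_C\otimes b')=\mathrm{cap}_C\circ(\theta\otimes1_{C^*})$. The composite equals $\operatorname{tr}_C(\theta\otimes g)$, which lies in $\mathfrak a$ by Lemma 1. ∎

## 3. Recovering a morphism from its closures

Fix $B=B_{s_1}\cdots B_{s_m}$. Put
$$\mathcal E=\{e\in\{0,1\}^m : s_1^{e_1}\cdots s_m^{e_m}=1\},\qquad E=\bigoplus_{e\in\mathcal E}L_e.$$
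We identify $E$ with the space of bimodule maps $Q\to B_Q$. It contains $\operatorname{Hom}(\mathbb 1,B)$.

Consider
$$\mathcal U=\operatorname{Hom}_K(E,Q),\qquad \mathcal V=\operatorname{Hom}_K(Q,E).$$
Composition with multiplication operators on $Q$ makes $\mathcal U$ a left and $\mathcal V$ a right $Q$-vector space. Since $[Q:K]=|W|$, both have dimension $|W|\,|\mathcal E|$ over $Q$.

Morphisms $\varphi:CB\to C$ and $\psi:C'\to BC'$ in $\mathcal H$ define $u_\varphi\in\mathcal U$ and $v_\psi\in\mathcal V$ by
$$u_\varphi(f)=\operatorname{tr}_C\big(\varphi\circ(1_C\otimes f)\big),\qquad v_\psi(g)=\operatorname{tr}_{C'}(\psi\otimes g).$$
These are built from composition and tensor product. So for every tensor ideal $J$,
$$u_\varphi\big(J(\mathbb 1,B)\big)\subset J(\mathbb 1,\mathbb 1),\qquad v_\psi\big(J(\mathbb 1,\mathbb 1)\big)\subset J(\mathbb 1,B).\tag{6}$$
Also $u_\varphi v_\psi(g)=\operatorname{tr}_{CC'}(\theta\otimes g)$ with $\theta=(\varphi\otimes1_{C'})\circ(1_C\otimes\psi)$. By Lemma 1,
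$$u_\varphi v_\psi\in R\rtimes W.\tag{7}$$

When $C=C'=C_x$, define the *leading terms* $\bar\varphi\in\operatorname{Hom}_Q(E,Q)$ and $\bar\psi\in E$ by
$$\varphi(t\otimes f)=t\,\bar\varphi(f),\qquad(1_B\otimes\pi_x)\psi(t)=\bar\psi\otimes t\qquad(t\in T_x,\ f\in E).$$

**Lemma 3.** There are homogeneous morphisms $\varphi_{x,e}:C_xB\to C_x$ and $\psi_{x,e}:C_x\to BC_x$, for $(x,e)\in W\times\mathcal E$, with the following properties.

(a) For each $x$, the $\bar\varphi_{x,e}$ form a basis of $\operatorname{Hom}_Q(E,Q)$, and the $\bar\psi_{x,e}$ form a basis of $E$.

(b) All degrees lie in $[-m,m]$, and $\sum_{x,e}\deg\varphi_{x,e}=\sum_{x,e}\deg\psi_{x,e}=0$.

*Proof.* For $y\in W$, $s\in S$ and $i\in\{0,1\}$, we define
$$A^i_{y,s}:C_yB_s\to C_{ys^i},\qquad \tilde A^i_{s,y}:C_{s^iy}\to B_sC_y$$
by the table below. "Up" means $ys>y$ for $A$, and $sy>y$ for $\tilde A$. Braid maps are inserted before and after as needed. In the "down" cases they pass between $C_y$ and $C_{ys}B_s$, respectively between $C_y$ and $B_sC_{sy}$.

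| case | $A$ | $\tilde A$ | degree |
|---|---|---|---|
| up, $i=1$ | identity | identity | $0$ |
| up, $i=0$ | $1\otimes\varepsilon$ | $\eta\otimes1$ | $+1$ |
| down, $i=1$ | $1\otimes\mathrm{cap}$ | $\mathrm{cup}\otimes1$ | $0$ |
| down, $i=0$ | $1\otimes\mu$ | $\delta\otimes1$ | $-1$ |

By (3), $A^i_{y,s}$ maps $T_y\otimes Qc_i$ isomorphically onto $T_{ys^i}$. Likewise, the component $T_{s^iy}\to Qc_i\otimes T_y$ of $\tilde A^i_{s,y}$ is an isomorphism.

*Construction of $\varphi_{x,e}$.* Put $x_j(e)=xs_1^{e_1}\cdots s_j^{e_j}$, so that $x_0(e)=x_m(e)=x$. Let $\varphi_{x,e}$ be the composite of the maps $A^{e_j}_{x_{j-1}(e),s_j}\otimes1$ for $j=1,\dots,m$.

Let $e'\in\mathcal E$. After $j$ steps, the image of $T_x\otimes L_{e'}$ has its first tensor factor in $C_{x_j(e)}^{x_j(e')}$. Hence $\bar\varphi_{x,e}$ vanishes on $L_{e'}$ unless $x_j(e')\le x_j(e)$ for all $j$. This condition defines a partial order on $\mathcal E$. For $e'=e$, each step is an isomorphism of lines. So the $\bar\varphi_{x,e}$ are triangular with nonzero diagonal, and form a basis.

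*Construction of $\psi_{x,e}$.* Put $y_j(e)=s_j^{e_j}\cdots s_m^{e_m}x$, so that $y_1(e)=y_{m+1}(e)=x$. Let $\psi_{x,e}$ be the composite of the maps $1\otimes\tilde A^{e_j}_{s_j,y_{j+1}(e)}$ for $j=1,\dots,m$.

Steps $j,\dots,m$, followed by projection, give a bimodule map
$$(C_{y_j(e)})_Q\to Qc_{e'_j}\otimes\cdots\otimes Qc_{e'_m}\otimes T_x.$$
It vanishes unless $y_j(e')\le y_j(e)$. For $e'=e$ it is an isomorphism on the top line, by descending induction on $j$. So the $\bar\psi_{x,e}$ are also triangular with nonzero diagonal. This proves (a).

*Degrees.* Each of the $m$ steps has degree $0$ or $\pm1$. Fix $e$ and $j$. If $e_j=1$, step $j$ has degree zero.

Suppose $e_j=0$. As $x$ runs over $W$, so does $x_{j-1}(e)$. Exactly half of the elements $y\in W$ satisfy $ys_j>y$. So the degrees of step $j$ of $\varphi_{x,e}$ sum to zero over $x$. The same argument applies to $\psi_{x,e}$. This proves (b). ∎

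For $\lambda=(x,e)$, write $u_\lambda=u_{\varphi_{x,e}}$ and $v_\lambda=v_{\psi_{x,e}}$.

**Proposition 4.** The $v_\lambda$ form a $Q$-basis of $\mathcal V$. The right $R$-module $M=\bigoplus_\lambda v_\lambda R$ has a basis $(v'_\lambda)$ such that
$$v=\sum_\lambda v'_\lambda\,\tau(u_\lambda v)\quad\text{for all }v\in\mathcal V,\tag{8}$$
and
$$|W|\,f=\sum_\lambda v'_\lambda\big(u_\lambda(f)\big)\quad\text{for all }f\in E.\tag{9}$$

*Proof.* **Step 1: the $u_\lambda$ and the $v_\lambda$ are bases.** Call an additive map $u$ *$y$-semilinear* if $u(gf)=y(g)u(f)$ for all $g\in Q$. In both $\mathcal U$ and $\mathcal V$, the $y$-semilinear maps form a $Q$-subspace. These subspaces are independent as $y$ varies, by linear independence of field automorphisms.

For $\varphi:C_xB\to C_x$, insert $1=\sum_{y\le x}\pi_y$ to get
$$u_\varphi(f)=\sum_{y\le x}\operatorname{tr}\big(\varphi\circ(1\otimes f)\circ\pi_y\big).$$
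The term indexed by $y$ is $y$-semilinear in $f$. By (5), the term indexed by $x$ is $(-1)^{\ell(x)}x(\bar\varphi(f))$.

Similarly, for $\psi:C_x\to BC_x$,
$$v_\psi(g)=\sum_{y\le x}y(g)\operatorname{tr}(\psi\pi_y).$$
The element $(\pi_x\otimes1)\mathrm{cup}(1)$ lies in $T_x\otimes(C_x^*)^{x^{-1}}$. The cap kills $C_x^y\otimes(C_x^*)^{x^{-1}}$ for $y\ne x$. Therefore
$$\operatorname{tr}(\psi\pi_x)=\operatorname{tr}\big((1\otimes\pi_x)\psi\pi_x\big)=(-1)^{\ell(x)}\bar\psi.$$

Suppose there is a nontrivial $Q$-linear relation among the $u_{x,e}$, or among the $v_{x,e}$. Choose $x$ maximal among the elements occurring with a nonzero coefficient. The $x$-semilinear part of the relation contradicts Lemma 3(a). So both families are independent, and they are bases by a dimension count.

**Step 2: the Gram matrix is invertible over $R$.** By (2), the pairing $(u,v)\mapsto\tau(uv)$ is $Q$-bilinear. It is nondegenerate. Indeed, if $u\neq0$ then $uv\ne0$ for some $v$, and then $\tau(uvw^{-1})\ne0$ for some $w\in W$. Hence the matrix $G_{\lambda\nu}=\tau(u_\lambda v_\nu)$ has nonzero determinant.

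By (7), $G_{\lambda\nu}$ lies in $R$. It is homogeneous of degree $\deg\varphi_\lambda+\deg\psi_\nu$. By Lemma 3(b), $\det G$ is homogeneous of degree zero. Thus $\det G\in k^\times$.

**Step 3: the formulas.** Put $v'_\lambda=\sum_\nu v_\nu(G^{-1})_{\nu\lambda}$. These elements form an $R$-basis of $M$ dual to the $u_\lambda$, which gives (8).

For any $v\in\mathcal V$, (2) and (8) give
$$\sum_\lambda v'_\lambda u_\lambda v=\sum_{w}\Big(\sum_\lambda v'_\lambda\,\tau(u_\lambda vw^{-1})\Big)w=\sum_w vw^{-1}w=|W|\,v.$$
Every $f\in E$ is a value of some $v\in\mathcal V$, so (9) follows. ∎

## 4. Proof of Theorem A

**Part 1.** Let $J$ be a tensor ideal and put $\mathfrak a=J(\mathbb 1,\mathbb 1)$. If $f\in J(\mathbb 1,B)$, then every $u_\lambda(f)$ lies in $\mathfrak a$, by (6). Formula (9) and the second inclusion in (6) give
$$J(\mathbb 1,B)=\sum_\lambda v_\lambda(\mathfrak a).\tag{10}$$
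By (1), $J$ is therefore determined by $\mathfrak a$. Together with Lemma 2, this shows that the two maps in the theorem are mutually inverse. Both preserve inclusions.

**Part 2.** By (1), it suffices to treat $\operatorname{Hom}(\mathbb 1,B)$. Grade $M$ by the degree of its elements as maps $R\to\operatorname{Hom}(\mathbb 1,B)$.

For $v\in M$ and $w\in W$, we have $u_\lambda vw\in R\rtimes W$ by (7). Hence $vw\in M$ by (8). So $w*v=vw^{-1}$ defines a graded action of $W$ on $M$. It satisfies $w*(vh)=(w*v)\,w(h)$ for $h\in R$.

Let $R_+$ be the ideal of positive degree polynomials. Choose a graded $W$-stable complement $P$ of $MR_+$ in $M$. Since $M$ is graded free, multiplication $P\otimes R\to M$ is a $W$-equivariant isomorphism. The degrees of $P$ are those of the $\psi_\lambda$, so they lie in $[-m,m]$.

The evaluation map $M\to\operatorname{Hom}(\mathbb 1,B)$, $v\mapsto v(1)$, is $W$-invariant. By (10), it maps $M\mathfrak a$ onto $\langle\mathfrak a\rangle(\mathbb 1,B)$. By averaging, it maps $(M\mathfrak a)^W=(P\otimes\mathfrak a)^W$ onto the same space. This includes the case $\mathfrak a=R$.

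Finally, evaluation is injective on $M^W$. If $v\in M^W$, then $K$-linearity gives
$$v(g)=\Big(\frac1{|W|}\sum_w w(g)\Big)\,v(1).\qquad∎$$

**Remark.** The proof uses only (S1)–(S3), faithfulness of $\mathfrak h^*$, and invertibility of $|W|$ in $k$.

The last condition cannot be dropped. Take $S_2$ acting on $k[x_1,x_2]$ in characteristic 2. Both $\langle\alpha_1\rangle$ and $\langle1_{B_1}\rangle$ meet $R$ in $(\alpha_1)$. But $\alpha_1$ is invariant, so $\langle\alpha_1\rangle$ consists of the multiples of $\alpha_1$ and does not contain $1_{B_1}$.

## 5. Proof of Theorem B

In this section put
$$R=k[x_1,\dots,x_n],\qquad R_0=k[\alpha_1,\dots,\alpha_{n-1}],\qquad \mathfrak a_N=(x_1^N,\dots,x_n^N)\subset R.$$
With $z=\frac1n\sum_i x_i$, we have $R=R_0[z]$. Since $z$ is invariant,
$$\operatorname{Hom}_{\widehat{\mathcal H}_n}(X,Y)=\operatorname{Hom}_{\mathcal H_n}(X,Y)\otimes k[z].$$
Let $D=\partial/\partial z$ on these spaces. Note that $Dx_i=1$.

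Put $J_N=\langle x_1^N\rangle\subset\widehat{\mathcal H}_n$. By Theorem A, $J_N(\mathbb 1,\mathbb 1)=\mathfrak a_N$.

Let $\xi_i$ be the foam consisting of $n$ parallel sheets with one dot on the $i$-th. We use the following facts from [MSV] and [MV, §§3–4].

- **(F1)** $F_N$ is a graded linear monoidal functor, and $F_N(\alpha_i)=\xi_i-\xi_{i+1}$. An overall sign convention can be absorbed into the $\xi_i$.
- **(F2)** The homomorphism $x_i\mapsto\xi_i$ has kernel $\mathfrak a_N$. Indeed, $\xi_i^N=0$ by dot conversion. The remaining monomials are independent, as one sees by closing the sheets to dotted spheres.
- **(F3)** Dot migration: a dot on a double facet equals the sum of the dots on the two adjoining simple facets.
- **(F4)** The dimension of $\operatorname{Hom}_{\mathbf{Foam}_N}(F_NX,F_NY)$ is the value of $\mathrm{MOY}_N(YX^*)$ at $q=1$.

Parts 1 and 2 need only (F1) and (F2).

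### The kernel

The following lemma is due to Nagpal and Snowden [NS]. We include a short proof.

**Lemma 5.** For $N\ge2$, the ideal $R_0\cap\mathfrak a_N$ of $R_0$ is generated by the elements $(x_i-x_j)^{2N-1}$.

*Proof.* These elements lie in $\mathfrak a_N$ by the binomial theorem.

Conversely, let $f=\sum_ip_i\in R_0$ with $p_i\in x_i^NR$. Then $Dp_i\in x_i^{N-1}R$ and $\sum_iDp_i=0$. The $x_i^{N-1}$ form a regular sequence, so
$$Dp_i=\sum_jg_{ij}\,x_i^{N-1}x_j^{N-1}\quad\text{with }g_{ij}=-g_{ji}\in R.$$

Write $x_i=z-y_i$ with $y_i\in R_0$, and regard everything as a polynomial in $z$ over $R_0$. Since $p_i(y_i)=0$, we have $p_i=\int_{y_i}^z (Dp_i)(t)\,dt$. Summing over $i$ gives
$$f=\sum_{i<j}\int_{y_i}^{y_j}g_{ij}(t)\,(t-y_i)^{N-1}(t-y_j)^{N-1}\,dt.$$
Substitute $t=y_i+\sigma(y_j-y_i)$. Each integral becomes an $R_0$-multiple of $(y_j-y_i)^{2N-1}=(x_i-x_j)^{2N-1}$. ∎

**Proof of part 1.** By (F1) and (F2), $(\ker F_N)(\mathbb 1,\mathbb 1)=R_0\cap\mathfrak a_N$. By Lemma 5, this is the smallest $S_n$-stable ideal containing $\alpha_1^{2N-1}$. Apply Theorem A(1). ∎

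**Proof of part 2.** The ideal $R_0\cap\mathfrak a_N$ vanishes in degrees below $4N-2$. Theorem A(2) gives the bound.

For $m=0$, the bound is attained by $\alpha_1^{2N-1}$. For $m\ge1$, the kernel contains
$$\mu\circ(1\otimes\alpha_1^{2N-1}\otimes1)\circ\delta\circ\eta=2\alpha_1^{2N-2}\eta:\mathbb 1\to B_1.$$
This morphism is nonzero and has degree $4N-3$. Compose it with $m-1$ splittings $\delta$, which are injective. The result is a nonzero element of $(\ker F_N)(\mathbb 1,B_1^m)$ of degree $4N-2-m$. ∎

### The image and cokernel

**Lemma 6.** For $N\ge2$, the graded dimension of $\operatorname{Hom}_{\mathcal C_N}(X,Y)$ is $q^{n(N-1)}\mathrm{MOY}_N(YX^*)$.

*Proof.* By (1) we may take $X=\mathbb 1$. The space is finite-dimensional, being finitely generated over $R/\mathfrak a_N$.

As functions of $Y$, both sides define traces on the Hecke algebra. For the left side, this follows from (S1) and the direct sum decompositions lifting the Hecke relations. For the right side, it follows from the MOY relations.

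A trace on the Hecke algebra of $S_n$ is determined by its values on increasing products of distinct generators [E1, §2.1]. So let $I=\{i_1<\dots<i_d\}$ and $Y=B_{i_1}\cdots B_{i_d}$. The circle and digon relations give
$$\mathrm{MOY}_N(Y)=[N]^{n-d}[N-1]^d,\qquad [N]=\frac{q^N-q^{-N}}{q-q^{-1}}.$$
Also, $\operatorname{Hom}_{\widehat{\mathcal H}_n}(\mathbb 1,Y)$ is free over $R$ on the degree $d$ element $\eta_I=\eta\otimes\cdots\otimes\eta$ [EK; E1, §2.1].

Let $\mathfrak b=\{g\in R:g\eta_I\in J_N\}$. This ideal contains every $x_j^N$. For $i\in I$ it also contains
$$\partial_i(x_i^N)=x_i^{N-1}+x_i^{N-2}x_{i+1}+\dots+x_{i+1}^{N-1},$$
because $\mu\circ(1\otimes x_i^N\otimes1)\circ\delta=\partial_i(x_i^N)\,1_{B_i}$.

Use the lexicographic order with $x_n>\dots>x_1$. Then $R/\mathfrak b$ is spanned by the monomials $x^a$ with all $a_j\le N-1$ and with $a_{i+1}\le N-2$ for $i\in I$.

Suppose a nonzero combination $g$ of these monomials lies in $\mathfrak b$. Composing with $\varepsilon\otimes\cdots\otimes\varepsilon$ gives $g\prod_{i\in I}\alpha_i\in\mathfrak a_N$. But the leading monomial of this product has all exponents at most $N-1$. This is impossible, since $\mathfrak a_N$ is a monomial ideal.

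So these monomials form a basis of $R/\mathfrak b$. The graded dimension is
$$q^d\,\big(q^{N-1}[N]\big)^{n-d}\big(q^{N-2}[N-1]\big)^d=q^{n(N-1)}[N]^{n-d}[N-1]^d.\qquad∎$$

**Proof of part 3.** Put $\zeta=\frac1n\sum_i\xi_i$. By (F3), $\zeta\otimes1=1\otimes\zeta$ on each web $F_NB_i$, and hence on each $F_NX$. Therefore
$$\widehat F_N(z^rf)=\zeta^r\otimes F_N(f)$$
defines a monoidal extension of $F_N$ to $\widehat{\mathcal H}_n$.

By (F1), $\widehat F_N(x_i)=\xi_i$. By (F2) and Theorem A, $\ker\widehat F_N=J_N$. The induced faithful functor on $\mathcal C_N$ is full by Lemma 6 and (F4). ∎

**Proof of part 4.** We first show that $D(J_N)=J_{N-1}$.

The element $z$ is central and equals $x_1+y_1$ with $y_1\in R_0$. So $J_N(X,Y)$ is spanned by the morphisms
$$a\circ(1_C\otimes x_1^r\otimes1_{C'})\circ b,\qquad r\ge N,$$
where $a$ and $b$ are morphisms of $\mathcal H_n$. The operator $D$ replaces $x_1^r$ by $rx_1^{r-1}$. Since $k$ has characteristic zero, the claim follows.

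On $\operatorname{Hom}_{\widehat{\mathcal H}_n}(X,Y)$, the map $D$ is surjective with kernel $\operatorname{Hom}_{\mathcal H_n}(X,Y)$. It therefore induces a surjection
$$\operatorname{Hom}_{\mathcal C_N}(X,Y)\to\operatorname{Hom}_{\mathcal C_{N-1}}(X,Y)$$
that kills the image of $\mathcal H_n$.

If $Df\in J_{N-1}$, choose $j\in J_N$ with $Dj=Df$. Then $f-j$ is a morphism of $\mathcal H_n$. With part 3, this proves exactness. Lemma 6 gives the dimension formula. ∎

## 6. Further quotients

Tensor ideals of $\mathcal H$ extend uniquely to its additive Karoubi envelope, the category of Soergel bimodules. For $I\subset S$, let $\Delta_I$ be the product of the positive roots of the parabolic subgroup $W_I$.

We use two standard facts; see [W]. First, $B_{w_I}=R\otimes_{R^{W_I}}R$ is, up to shift, the Soergel bimodule of the longest element of $W_I$. Second, $R$ is a Frobenius extension of $R^{W_I}$ with trace
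$$\partial_I=\Delta_I^{-1}\sum_{w\in W_I}(-1)^{\ell(w)}w.$$

**Corollary 7.** For any finite $W$ and any $I\subset S$, we have $\langle1_{B_{w_I}}\rangle=\langle\Delta_I\rangle$. In the quotient by this ideal,
$$\operatorname{End}(\mathbb 1)=R/(w\Delta_I:w\in W).$$

*Proof.* Let $a_i,b_i$ be dual bases for $\partial_I$. Applying $\tau$ to the operator identity $\sum_ia_i\,\partial_I\,b_i=1$ gives $\sum_ia_ib_i=\Delta_I$. Thus $\Delta_I$ factors through $B_{w_I}$, as $1\mapsto\sum_i a_i\otimes b_i$ followed by multiplication.

Conversely, consider the composite $B_{w_I}\to B_{w_I}B_{w_I}\to B_{w_I}$ given by
$$a\otimes b\mapsto a\otimes\Delta_I\otimes b\mapsto a\,\partial_I(\Delta_I)\otimes b.$$
It lies in $\langle\Delta_I\rangle$ and equals $|W_I|$ times the identity. The last claim follows from Lemma 2. ∎

The next statement is modelled on deformed and equivariant $\mathfrak{gl}_N$ foams, where a dot satisfies a monic polynomial equation.

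**Corollary 8.** Let $A$ be a commutative $k$-algebra and $p\in A[x]$ a monic polynomial of degree $N\ge1$. Let $\Phi$ be a linear monoidal functor out of $\widehat{\mathcal H}_n$. Suppose that on $\operatorname{End}(\mathbb 1)$ it has the same kernel as
$$k[x_1,\dots,x_n]\to A[x_1,\dots,x_n]/\big(p(x_1),\dots,p(x_n)\big).$$

1. If $A=k$, then $\ker\Phi=\langle p(x_1)\rangle$.
2. If $A=k[t_1,\dots,t_N]^{S_N}$ and $p=\prod_j(x-t_j)$, then $\Phi$ is faithful exactly when $n\le N$. For $n>N$, its kernel is generated by the identity of $B_{w_I}$, where $I=\{s_1,\dots,s_N\}$.

*Proof.* Part 1 is immediate from Theorem A.

In part 2, the target is free over $A$, so it embeds in its scalar extension to $k(t_1,\dots,t_N)$. That extension is a product of fields indexed by the maps $c:\{1,\dots,n\}\to\{1,\dots,N\}$, with $x_i\mapsto t_{c(i)}$.

The kernel on $\operatorname{End}(\mathbb 1)$ is therefore the vanishing ideal of the points with at most $N$ distinct coordinates. It is zero if $n\le N$. Otherwise, the Kleitman–Lovász theorem [Lo, Theorem 2.4] says that it is generated by the $S_n$-orbit of $\prod_{i<j\le N+1}(x_i-x_j)=\Delta_I$. Apply Theorem A and Corollary 7. ∎

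For $N=2$, the ideal in part 2 is the one defining the Temperley–Lieb quotient of [E1], with the central variable $z$ adjoined.
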